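\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\bu}{{\bullet}}

\begin{document}

\title[Free generators for rooted trees over the integers]{Free generators over the integers for the Hopf algebra of rooted trees}
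\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron and Livernet found free generators for the Lie algebra of rooted trees with distinct labels. We let the labels repeat and we work over the integers. We show that the dual of the Connes--Kreimer Hopf algebra is the free ring on an explicit set of forests, and that as a Hopf algebra it is a free product of copies of the noncommutative symmetric functions. Thus the Connes--Kreimer Hopf algebra is a quasi-shuffle Hopf algebra over $\Z$. In characteristic $0$ this gives explicit Lie generators of every free pre-Lie algebra. In characteristic $p$ it shows that free pre-Lie algebras with divided symmetries are free restricted Lie algebras. We also prove that ordinary free pre-Lie algebras are not free Lie algebras in characteristic $p$, and we find the degree of the first relation.
\end{abstract}

\maketitle
\tableofcontents

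\section*{Introduction}

The rooted trees with labels in a set $X$ span the free pre-Lie algebra $\calT$ on $X$ \cite{CL01}. The commutator makes $\calT$ a Lie algebra, whose enveloping algebra is dual over $\mathbb Q$ to the Hopf algebra $\calH$ of Connes and Kreimer \cite{CK98}. Foissy \cite{F02} proved that this Lie algebra is free in characteristic $0$, and Chapoton \cite{Ch10} lifted the result to an identity of species $\calT=\Lie\circ\calG$. Bergeron and Livernet \cite{BL10} gave a combinatorial proof: when all labels are distinct, the trees that increase at the first level are free generators. The finest description known is due to Dotsenko \cite{D23}. Proving a conjecture of Chapoton \cite{Ch13}, he identified $\calG$ with the free operad on the cyclic Lie elements.

Each of these results needs either distinct labels or a field of characteristic $0$. Our aim is to remove both hypotheses at once. This forces a change in the statement, since we shall see that $\calT$ is not a free Lie ring. The statement that holds over $\Z$ concerns the graded dual $\calD$ of $\calH$. We prove that, as Hopf algebras over $\Z$,
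$$\calD=\coprod_{w\in\calW}\NSym .$$
Here $\NSym$ is the Hopf algebra of noncommutative symmetric functions, $\coprod$ is the free product, and $\calW$ is an explicit set of forests. The isomorphism is given by a closed formula. Tensoring with $\mathbb Q$ gives Foissy's theorem with explicit generators, and restricting to distinct labels gives the basis of Bergeron and Livernet. When labels repeat, our Lie generators are integral combinations of trees and need not be single trees. We do not address an integral form of the operad structure in \cite{D23}.

Morphisms from noncommutative symmetric functions to Hopf algebras of trees were constructed by Zhao \cite{Z08} and Szczesny \cite{S09}. Over perfect fields of characteristic $p$, Kuhn \cite{K19} classified the connected cocommutative Hopf algebras that are free as algebras and satisfy a splitting condition. To our knowledge it was not known that $\calD$ is free as an algebra, either over $\Z$ or in characteristic $p$.

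After recalling the definitions in Section~\ref{S:recall}, we show in Section~\ref{S:ring} that $\calD$ is the free ring on a set $\calF$ of forests. As in \cite{BL10}, the proof is by triangularity. The main new point is to choose the leading terms so that $\calF$ is closed under powers and roots. This is what gives the Hopf isomorphism in Section~\ref{S:hopf}. In Section~\ref{S:lie} we determine what becomes of the freeness of the Lie algebra of trees over an arbitrary field.

\section{Rooted trees and their Hopf algebra}\label{S:recall}

Fix a nonempty totally ordered set $X$. Trees and forests are finite, rooted and nonplanar. Their vertices carry labels in $X$, with repetitions allowed, and they are taken up to isomorphism. The \emph{degree} $|F|$ of a forest is its number of vertices and its \emph{multidegree} is the multiset of its labels. There are finitely many forests of each multidegree. We write $B_x(F)$ for the tree whose root is labelled $x$ and whose branches are the trees of $F$.

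Under disjoint union the forests form the free commutative monoid on the trees, with the empty forest $1$ as unit. The \emph{exponent} $e(F)$ of a forest $F\ne1$ is the greatest common divisor of the multiplicities of its trees, and $F$ is \emph{aperiodic} if $e(F)=1$. Every forest $F\neq 1$ is $w^k$ for a unique aperiodic $w$, with $k=e(F)$.

Let $\calT$ be the free abelian group on the trees. Let $T*Y$ be the sum, over the vertices $v$ of $T$, of the tree obtained by grafting the root of $Y$ on $v$. Then $\calT$ is the free pre-Lie ring on $X$ \cite{CL01,DL02}, and $[T,Y]=T*Y-Y*T$ is a Lie bracket.

\begin{defi}
A \emph{trunk} of a forest $H$ is a set of vertices closed under taking parents. Let $n(F,G;H)$ be the number of trunks of $H$ that induce the forest $F$ and whose complement induces $G$. The \emph{Connes--Kreimer Hopf algebra} $\calH$ is the polynomial ring over $\Z$ on the trees, with coproduct
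$$\Delta H=\sum_{F,G}n(F,G;H)\,F\otimes G.$$
Its multigraded dual $\calD$ has the dual basis $(\delta_F)$, with
$$\delta_F\,\delta_G=\sum_H n(F,G;H)\,\delta_H,\qquad
\Delta\delta_H=\sum_{FG=H}\delta_F\otimes\delta_G .$$
\end{defi}

The ring $\calD$ is the integral form of the Ringel--Hall algebra of forests \cite{KS08}. We denote its augmentation ideal by $\calD_+$, and extension of scalars to a field $\K$ by a subscript.

Over any ring, the primitive elements of $\calD$ are the span $\g$ of the $\delta_T$ with $T$ a tree. The pre-Lie product $\sum_U n(T,Y;U)\delta_U$, summed over trees $U$, makes $\g$ the free pre-Lie algebra with divided symmetries on $X$ \cite{C18}. If $m$ is the coefficient of $U$ in $T*Y$, then
$$m\,|\Aut U|=n(T,Y;U)\,|\Aut T|\,|\Aut Y|,$$
since both sides count the isomorphisms from a grafting of $Y$ on $T$ to $U$. Hence $T\mapsto|\Aut T|\,\delta_T$ is a Lie morphism $\calT\to\g$. It is an isomorphism in characteristic $0$.

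\begin{exa}
In examples we use a single label. Let $\ell_n$ be the path with $n$ vertices rooted at one end, let $\bu=\ell_1$, and let $\kappa_n=B(\bu^{n-1})$ be the corolla. Then $[\delta_{\ell_2},\delta_\bu]=2\delta_{\kappa_3}$. So $\g/[\g,\g]$ has torsion, and $\g$ is not a free Lie ring.
\end{exa}

We will use the following standard fact several times. Suppose that $\calD$ (or $\calD_\K$) is freely generated by multihomogeneous elements. Then any multihomogeneous family that gives a basis modulo $\calD_+^2$ also generates it freely. Indeed such a family generates, and in each multidegree a surjection between free modules of the same finite rank is bijective.

\section{$\calD=\Z\langle\calF\rangle$ as rings}\label{S:ring}

We begin by cutting forests into layers. For $H\ne1$, let $S(H)$ be the set of those roots whose label is the smallest among the labels of the roots. Let $\partial H$ be the forest induced on the strict descendants of $S(H)$, and put $\partial 1=1$. The \emph{height} $h(H)$ is the least $h$ with $\partial^hH=1$. For $0\le j\le h(H)$, let $H_j$ be the trunk complementary to $\partial^jH$. The \emph{tips} of $H\neq1$ are the elements of $S(\partial^{h(H)-1}H)$; they are leaves. With a single label, $H_j$ consists of the $j$ lowest levels of $H$.

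For $i<j\le h(H)$ the forests $\partial^iH$ and $\partial^iH\setminus\partial^jH$ have the same roots. It follows that for $i\le j\le h(H)$
\begin{equation}\label{eq:layers}
\partial^i(H_j)=(\partial^iH)_{j-i},\qquad h(H_j)=j,\qquad (H_j)_i=H_i .
\end{equation}
It is also clear that for $m\ge1$
\begin{equation}\label{eq:powers}
\partial(H^m)=(\partial H)^m,\qquad h(H^m)=h(H),\qquad (H^m)_j=(H_j)^m .
\end{equation}

For a forest $F$ of height $h$ and a forest $G\ne1$, let
$$E(F,G)=\{H:\ h(H)>h,\ H_h=F,\ \partial^hH=G\}.$$
Thus $E(1,G)=\{G\}$. For $F\ne1$, the set $E(F,G)$ consists of the forests obtained by grafting each tree of $G$ on some tip of $F$. In particular $\partial$ maps $E(F,G)$ onto $E(\partial F,G)$.

We now single out a most symmetric element of $E(F,G)$. Fix a total order on the trees. For distinct nonempty forests, write $H\prec H'$ if $e(H)<e(H')$, or if $e(H)=e(H')$ and the largest tree with different multiplicities in $H$ and $H'$ occurs more often in $H'$. This is a total order, and $H\prec H'$ if and only if $H^m\prec H'^m$.

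\begin{defi}\label{D:diamond}
Let $G\neq1$. Put $1\diamond G=G$. For $F\ne1$, let $F\diamond G$ be the largest element for $\prec$ of the nonempty finite set
$$\Phi(F,G)=\{H\in E(F,G):\ \partial H=\partial F\diamond G\}.$$
A forest $H\neq1$ is \emph{irreducible} if it is not of the form $F\diamond G$ with $F,G\ne1$. Equivalently,
$$H\ne H_j\diamond\partial^jH\quad\text{for } 0<j<h(H).$$
We denote by $\calF$ the set of irreducible forests, and by $\calW$ the set of aperiodic irreducible forests.
\end{defi}

\begin{exa}\label{ex:small}
Take one label, and order the trees first by degree. The forests $\bu^k$ have height $1$, so they are irreducible. We have $E(\bu^2,\bu^2)=\{\bu\kappa_3,\ \ell_2^2\}$ and $\bu^2\diamond\bu^2=\ell_2^2$, so $\bu\kappa_3$ is irreducible. The irreducible forests of degree at most $5$ are
$$\bu;\qquad \bu^2;\qquad \bu^3;\qquad \bu^4,\ \ \bu\kappa_3;\qquad \bu^5,\ \ \bu\ell_2^2,\ \ \ell_2\kappa_3 .$$
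\end{exa}

\begin{lemm}\label{L:diamond}
Let $F$ be a forest and let $G\ne1$.
\begin{enumerate}
\item[(a)] $\partial^j(F\diamond G)=\partial^jF\diamond G$ for $0\le j\le h(F)$.
\item[(b)] $F^m\diamond G^m=(F\diamond G)^m$ for $m\ge1$.
\item[(c)] If $H=F\diamond G$ and $G=G'\diamond G''$ with $G',G''\ne1$, then $H=H_j\diamond G''$, where $j=h(F)+h(G')$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (a) follows from the definition. We prove (b) and (c) by induction on $h=h(F)$. Both are trivial for $h=0$, so let $h\geq1$.

(b) By \eqref{eq:powers} and the induction hypothesis, for every $F_0$ of height $h$, every $G_0\neq1$ and every $n\ge1$ we have
\begin{equation}\label{eq:Phi}
H\in\Phi(F_0,G_0)\iff H^n\in\Phi(F_0^n,G_0^n).
\end{equation}
Let $H'=F^m\diamond G^m$, let $d=e(H')$, and let $n$ be the least common multiple of $d$ and $m$. By \eqref{eq:powers} the forests $F^m=H'_h$ and $G^m=\partial^hH'$ are $d$-th powers. Hence they are $n$-th powers, say $F^m=F_0^n$ and $G^m=G_0^n$. By \eqref{eq:Phi} the set $\Phi(F^m,G^m)$ contains $(F_0\diamond G_0)^n$, whose exponent is at least $n$. The maximality of $H'$ gives $d\ge n$, so $m$ divides $d$. Thus $H'=H^m$ for some $H$, and $H\in\Phi(F,G)$ by \eqref{eq:Phi}. Taking $m$-th powers maps $\Phi(F,G)$ into $\Phi(F^m,G^m)$ and preserves $\prec$. Therefore $H$ is the largest element of $\Phi(F,G)$.

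(c) The induction hypothesis applied to $\partial H=\partial F\diamond G$ gives
$$\partial H=(\partial H)_{j-1}\diamond G''=\partial(H_j)\diamond G''.$$
Since $\partial^jH=G''$, this shows that $H\in\Phi(H_j,G'')$. Let $H'$ be any element of $\Phi(H_j,G'')$. Then $\partial H'=\partial H$, and so $\partial^hH'=G$. Also $H'_j=H_j$, and so $H'_h=F$. Hence $\Phi(H_j,G'')\subset\Phi(F,G)$. As $H$ is the largest element of the second set, it is the largest element of the first.
\end{proof}

\begin{lemm}\label{L:factor}
We have $\calF=\{w^k: w\in\calW,\ k\ge1\}$. Every forest $H\ne1$ can be written uniquely as $F\diamond A$, with $A\in\calF$ and $F$ possibly empty.
\end{lemm}

\begin{proof}
By \eqref{eq:powers} and Lemma~\ref{L:diamond}(b), the equality $H=H_j\diamond\partial^jH$ holds for $H$ if and only if it holds for $H^m$. This gives the first claim.

For existence, take the largest $j<h(H)$ such that $H=H_j\diamond\partial^jH$; the value $j=0$ always qualifies. Then $\partial^jH$ is irreducible by Lemma~\ref{L:diamond}(c). For uniqueness, let $F\diamond A=F'\diamond A'$ with $A,A'\in\calF$. If $h(F)<h(F')$, Lemma~\ref{L:diamond}(a) gives $A=\partial^{h(F)}F'\diamond A'$, so that $A$ is reducible. By symmetry $h(F)=h(F')$, and then $F=F'$ and $A=A'$.
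\end{proof}

To compare the terms of a product, let $r(H)$ be the number of roots of $H$ and put
$$\sigma(H)=\big(-r(H),\ |\partial H|,\ -r(\partial H),\ |\partial^2H|,\ -r(\partial^2H),\ \dots\big).$$
We order these sequences lexicographically.

\begin{lemm}\label{L:lead}
Let $F,G\ne1$. Then $\sigma$ is constant on $E(F,G)$, and
$$\delta_F\,\delta_G=\sum_{H\in E(F,G)}\delta_H\ +\sum_{\sigma(H)<\sigma(F\diamond G)}n(F,G;H)\,\delta_H .$$
\end{lemm}

\begin{proof}
Let $h=h(F)$. For $H\in E(F,G)$ we have $r(\partial^iH)=r(\partial^iF)$ for $i<h$, $|\partial^iH|=|\partial^iF|+|G|$ for $i\le h$, and $\partial^hH=G$. So $\sigma$ is constant on $E(F,G)$. Moreover $n(F,G;H)\ge1$ for such $H$, because of the trunk $H_h$.

Now let $H$ be any forest with $\sigma(H)\ge\sigma(F\diamond G)$, and take a trunk of $H$ inducing $F$ whose complement induces $G$. Regard $F$ and $G$ as these two sets of vertices. We show by induction on $i\le h$ that $\partial^iH=\partial^iF\cup G$ as sets of vertices, and that $\sigma(H)$ and $\sigma(F\diamond G)$ agree in their first $2i$ entries. This is trivial for $i=0$.

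Assume it for some $i<h$. Then $\partial^iF$ is a trunk of $\partial^iH$, so every root of $\partial^iF$ is a root of $\partial^iH$. The inequality on $\sigma$ gives $r(\partial^iH)\le r(\partial^iF)$, so the two forests have the same roots. Hence $S(\partial^iH)=S(\partial^iF)$, and therefore $\partial^{i+1}H\subset\partial^{i+1}F\cup G$. The inequality on $\sigma$ now gives $|\partial^{i+1}H|\ge|\partial^{i+1}F|+|G|$, so this inclusion is an equality. This completes the induction.

For $i=h$ we find that the trunk we started with is $H_h$. Thus $H\in E(F,G)$ and $n(F,G;H)=1$.
\end{proof}

\begin{theo}\label{th:ring}
The ring $\calD$ is the free associative ring on the elements $\delta_A$ with $A\in\calF$.
\end{theo}

\begin{proof}
For $H\neq1$ write $H=F\diamond A$ as in Lemma~\ref{L:factor}, and put $\iota(H)=h(F)$. We claim that $\delta_F\delta_A-\delta_H$ is a combination of elements $\delta_{H'}$ such that $(\sigma(H'),\iota(H'))$ is lexicographically smaller than $(\sigma(H),\iota(H))$.

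This is trivial if $F=1$. Otherwise, by Lemma~\ref{L:lead}, it suffices to consider $H'\in E(F,A)$ with $H'\ne H$. Write $H'=F'\diamond A'$ with $A'\in\calF$. If $h(F')=h(F)$, then $F'=F$ and $A'=A$, so $H'=H$. If $h(F')>h(F)$, then by Lemma~\ref{L:diamond}(a)
$$A=\partial^{h(F)}H'=\partial^{h(F)}F'\diamond A'$$
is reducible. Both cases are excluded, so $\iota(H')<\iota(H)$ and the claim follows.

In each multidegree, the products $\delta_F\delta_A$ are therefore related to the basis $(\delta_H)_{H\ne1}$ by a unitriangular integer matrix. So they form a basis of $\calD_+$. In other words $\calD_+$ is a free left $\calD$-module with basis $(\delta_A)_{A\in\calF}$. By induction on the degree, the words in the $\delta_A$ form a basis of $\calD$.
\end{proof}

\begin{rem}\label{R:BL}
Consider a multidegree with distinct labels. Each nonempty forest then has one tip, and each $E(F,G)$ has one element. So the irreducible forests are those of height $1$. They consist of an isolated vertex $x$ and a forest $G$ whose roots are larger than $x$. They correspond bijectively to the trees $B_x(G)$ that increase at the first level.

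These trees can be used as generators instead. Call a forest \emph{good} if its smallest root is smaller than the children of that root. Let $TG$ be good, where the tree $T$ contains the smallest root and $G\ne1$. Then $\delta_T\delta_G-\delta_{TG}$ is a combination of good forests with fewer trees. Since irreducible forests are good, the good trees span $\calD_+/\calD_+^2$ in this multidegree, and by counting they form a basis. They are primitive, so the multilinear part of $\g$, which is also that of $\calT$, is the multilinear part of the free Lie algebra on them. This is the theorem of Bergeron and Livernet \cite{BL10}.
\end{rem}

\section{$\calD=\coprod\NSym$ as Hopf algebras}\label{S:hopf}

Recall that $\NSym$ is the free ring on $Z_1,Z_2,\dots$, with $\Delta Z_k=\sum_{i+j=k}Z_i\otimes Z_j$ and $Z_0=1$ \cite{G95}. A Hopf morphism $\NSym\to\calD$ is the same thing as a \emph{curve}, that is, a series $c(t)=1+\sum_{k\ge1}c_kt^k$ with $\Delta c(t)=c(t)\otimes c(t)$. When $w$ is a tree, $\sum_k\delta_{w^k}t^k$ is a curve. For other aperiodic forests this series has to be corrected. The correction below is a form of the Ditters--Shay decomposition (see \cite{H04}), and the closed formula follows Reineke's solution of the Harder--Narasimhan recursion \cite{R03}.

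Let $w=T_1^{m_1}\cdots T_r^{m_r}$ be aperiodic, with $T_1<\dots<T_r$ and all $m_i>0$. For $F=T_1^{n_1}\cdots T_r^{n_r}$ put
$$\varphi(F)=\Big(\sum_i m_i\Big)(n_1,\dots,n_r)-\Big(\sum_i n_i\Big)(m_1,\dots,m_r)\in\Z^r,$$
and order $\Z^r$ lexicographically. Then $\varphi(FG)=\varphi(F)+\varphi(G)$. Since $w$ is aperiodic, $\varphi(F)=0$ exactly when $F$ is a power of $w$.

\begin{defi}
Let $c_{w,0}=1$, and for $k\ge1$ let
\begin{equation}\label{eq:c}
c_{w,k}=\sum(-1)^{s-1}\,\delta_{F_1}\delta_{F_2}\cdots\delta_{F_s}.
\end{equation}
The sum is over all sequences of nonempty forests $(F_1,\dots,F_s)$, $s\geq1$, such that $F_1\cdots F_s=w^k$ and $\varphi(F_1\cdots F_i)>0$ for $1\le i<s$.
\end{defi}

\begin{lemm}\label{L:curve}
The series $c_w(t)=\sum_kc_{w,k}t^k$ is a curve, and $c_{w,k}\equiv\delta_{w^k}$ modulo $\calD_+^2$ for $k\geq1$.
\end{lemm}

\begin{proof}
The congruence is clear. Take central variables $y_1,\dots,y_r$, and write $y^F=y_1^{n_1}\cdots y_r^{n_r}$. For any ring $R$, consider the series in $R[[y_1,\dots,y_r]]$ with constant term $1$. Let $\Gamma_>$ consist of those whose other monomials $y^F$ all satisfy $\varphi(F)>0$, and define $\Gamma_\le$ in the same way by $\varphi(F)\le0$. Since $\varphi$ is additive, $\Gamma_>$ and $\Gamma_\le$ are groups, and their intersection is trivial. So for a given series $g$ with constant term $1$ there is at most one pair $(P,Q)\in\Gamma_>\times\Gamma_\le$ with $Pg=Q$.

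Take $R=\calD$ and $g=\sum_Fy^F\delta_F$, summed over the monomials $F$ in $T_1,\dots,T_r$. Let
$$P=1+\sum(-1)^s\,y^{F_1\cdots F_s}\,\delta_{F_1}\cdots\delta_{F_s},$$
summed over the sequences of nonempty such forests with $s\ge1$ and $\varphi(F_1\cdots F_i)>0$ for all $1\le i\le s$. The part of $P(g-1)$ on which $\varphi>0$ is $1-P$. Hence $Q=Pg=P+P(g-1)$ lies in $\Gamma_\le$, and the coefficient of $y^{w^k}$ in $Q$ is $c_{w,k}$.

We have $\Delta g=g\otimes g$. So over $R=\calD\otimes\calD$ both $(\Delta P,\Delta Q)$ and $(P\otimes P,Q\otimes Q)$ solve the above problem for the series $g\otimes g$. By uniqueness $\Delta Q=Q\otimes Q$. Finally, keeping only the monomials with $\varphi=0$ is multiplicative on $\Gamma_\le$, and it sends $Q$ to $c_w(y^w)$. Therefore $c_w$ is a curve.
\end{proof}

We can now prove the main result.

\begin{theo}\label{th:hopf}
The ring $\calD$ is freely generated by the elements $c_{w,k}$ with $w\in\calW$ and $k\ge1$. Sending $Z_k$ in the copy indexed by $w$ to $c_{w,k}$ defines an isomorphism of Hopf algebras over $\Z$
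$$\coprod_{w\in\calW}\NSym\ \longrightarrow\ \calD .$$
\end{theo}

\begin{proof}
By Lemma~\ref{L:factor} and Theorem~\ref{th:ring}, the $\delta_{w^k}$ with $w\in\calW$ and $k\ge1$ generate $\calD$ freely. The element $c_{w,k}$ has the multidegree of $\delta_{w^k}$ and is congruent to it modulo $\calD_+^2$. So the $c_{w,k}$ generate $\calD$ freely as well. The map respects coproducts by Lemma~\ref{L:curve}.
\end{proof}

For a word $u=(w_1,k_1)\cdots(w_s,k_s)$ in the alphabet $\calW\times\Z_{>0}$, let $M_u\in\calH$ be the element dual to $c_{w_1,k_1}\cdots c_{w_s,k_s}$ in the basis of such products. Dualizing Theorem~\ref{th:hopf} gives the following description, in the terminology of \cite{Ho00}.

\begin{coro}\label{co:qsh}
Over $\Z$, the Connes--Kreimer Hopf algebra is the quasi-shuffle Hopf algebra with basis $(M_u)$. The coproduct is deconcatenation. The product is the quasi-shuffle in which $(w,k)$ and $(w,l)$ merge into $(w,k+l)$, while letters with different $w$ do not merge. In particular $\calH$ is a cofree connected graded coalgebra over every commutative ring.
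\end{coro}

\begin{exa}
With one label, Theorem~\ref{th:ring} gives $1-\sum_{A\in\calF}z^{|A|}=\prod_T(1-z^{|T|})$, the product being over all trees. In degrees $1$ to $8$ the set $\calF$ therefore has $1,1,1,2,3,8,16,41$ elements, and $\calW$ has $1,0,0,1,2,7,15,39$ elements. The first copy of $\NSym$ is generated by $c_{\bu,k}=\delta_{\bu^k}$. The second belongs to $w=\bu\kappa_3$ and starts with
$$c_{w,1}=\delta_{\bu\kappa_3}-\delta_\bu\delta_{\kappa_3}=-\delta_{B(\kappa_3)} .$$
The corresponding primitive element of $\calH$ is
$$M_{(w,1)}=\bu\kappa_3-\ell_2^2-\kappa_4+2B(\bu\ell_2)-B(\kappa_3).$$
\end{exa}

\section{The Lie algebra of trees over a field}\label{S:lie}

Let $\K$ be a field. We use the following classical fact \cite[\S\S5--6]{MM65}. If a bialgebra over $\K$ is freely generated as an algebra by a set of primitive elements, then its primitive elements form the free Lie algebra on that set in characteristic $0$, and the free restricted Lie algebra on that set in characteristic $p$.

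For $w\in\calW$, define $\psi_{w,k}\in\calD$ by
$$\sum_{k\ge1}\psi_{w,k}\,t^k=c_w(t)^{-1}\,t\,c_w'(t).$$
Since $c_w$ is a curve, $\psi_{w,k}$ is primitive. It is thus an integral combination of trees. Moreover $\psi_{w,k}\equiv k\,c_{w,k}$ modulo $\calD_+^2$. In characteristic $0$ the $\psi_{w,k}$ therefore generate $\calD_\K$ freely, and we obtain an explicit form of Foissy's theorem.

\begin{coro}\label{co:zero}
If $\K$ has characteristic $0$, then $\calT_\K\cong\g_\K$ is the free Lie algebra on the elements $\psi_{w,k}$ with $w\in\calW$ and $k\ge1$.
\end{coro}

\begin{exa}
Comparing the coefficients of trees in $c_\bu(t)\sum_k\psi_{\bu,k}t^k=tc_\bu'(t)$ gives $\psi_{\bu,k}=(-1)^{k-1}\delta_{\ell_k}$. Up to scalars, the generators of degree at most $4$ are $\ell_1,\ell_2,\ell_3,\ell_4$ and $B(\kappa_3)$.
\end{exa}

From now on $\K$ has characteristic $p>0$. The Lie algebras $\g_\K$ and $\calT_\K$ then behave very differently. The first is a restricted Lie algebra under the $p$-th power map of $\calD_\K$. Put
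$$\mathsf A=\{\psi_{w,k}: w\in\calW,\ p\nmid k\},\qquad \mathsf B=\{c_{w,k}: w\in\calW,\ k\geq1,\ p\mid k\}.$$
For $\beta=c_{w,k}\in\mathsf B$ and $y\in\calD_\K$, let $\theta_\beta(y)$ be the coefficient of $t^k$ in $c_w(t)^{-1}y\,c_w(t)$. Since $c_w$ is a curve, $\theta_\beta$ preserves $\g_\K$. The next theorem is modelled on Lazard elimination \cite{Reu93}.

\begin{theo}\label{th:restricted}
The restricted Lie algebra $\g_\K$ is free on the elements
\begin{equation}\label{eq:gens}
\theta_{\beta_s}\cdots\theta_{\beta_1}(\alpha),\qquad \alpha\in\mathsf A,\quad s\ge0,\quad\beta_1,\dots,\beta_s\in\mathsf B .
\end{equation}
\end{theo}

\begin{proof}
By Theorem~\ref{th:hopf} the set $\mathsf A\cup\mathsf B$ generates $\calD_\K$ freely. Order these letters so that $\mathsf A$ comes before $\mathsf B$. Order words first by length and then lexicographically.

If $y$ is a combination of words of length at least $n$, then $\theta_\beta(y)\equiv y\beta-\beta y$ modulo words of length at least $n+2$. So the smallest word of the element \eqref{eq:gens} is $\alpha\beta_1\cdots\beta_s$. The smallest word of a product is the concatenation of the smallest words of its factors, and such a concatenation can be decoded by cutting it before each letter of $\mathsf A$. Hence the elements \eqref{eq:gens} generate a free subalgebra $\mathcal U$ of $\calD_\K$.

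We compute its Hilbert series in variables $z=(z_x)_{x\in X}$. Let $a$ and $b$ be the generating series of $\mathsf A$ and $\mathsf B$ by multidegree. Let $f(z)=\prod_T(1-z^T)^{-1}$ be that of all forests, where $z^T$ records the multidegree of the tree $T$. Then $f(z)=(1-a-b)^{-1}$. Since $b(z)=(a+b)(z^p)$, we also have $f(z^p)=(1-b)^{-1}$. The Hilbert series of $\mathcal U$ is
$$\Big(1-\frac a{1-b}\Big)^{-1}=\frac{f(z)}{f(z^p)}=\prod_T\big(1+z^T+\dots+(z^T)^{p-1}\big).$$

This is also the Hilbert series of the span $\mathcal U'$ of the $\delta_F$ in which every tree of $F$ has multiplicity less than $p$. Now $\mathcal U'$ is the annihilator of the ideal of $\calH_\K$ generated by the $p$-th powers of trees. That ideal is a coideal, because $\Delta(T^p)=(\Delta T)^p$. So $\mathcal U'$ is a subalgebra, and it contains $\g_\K$. It follows that $\mathcal U\subset\mathcal U'$, and then that $\mathcal U=\mathcal U'$. Thus $\g_\K$ is the space of primitive elements of $\mathcal U$, which is freely generated by the primitive elements \eqref{eq:gens}.
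\end{proof}

We turn to the ordinary free pre-Lie algebra. Let $H_i(\calT_\K)$ be its Lie algebra homology with trivial coefficients. For a free Lie algebra this vanishes when $i\ge2$. In general $H_2$ is the space of relations in a minimal graded presentation. The proof below uses the module of forests and its filtration from \cite{Ch10}.

\begin{theo}\label{th:notfree}
In characteristic $p$ we have $H_i(\calT_\K)\ne0$ for all $i\geq0$, so $\calT_\K$ is not a free Lie algebra. The lowest degree in which $H_2(\calT_\K)\ne0$ is $3p$ if $|X|=1$, and $2p$ if $|X|\ge2$.
\end{theo}

\begin{proof}
Write $L=\calT_\K$ and let $U$ be its enveloping algebra. Let $\Sigma$ be the symmetric algebra of $L$, with augmentation ideal $\Sigma_+$. Extend $T\mapsto T*Y$ to a derivation $f\mapsto f*Y$ of $\Sigma$. By the pre-Lie identity, the formula
$$f\cdot Y=fY+f*Y$$
makes $\Sigma$ a right $U$-module. By the Poincar\'e--Birkhoff--Witt theorem, $u\mapsto1\cdot u$ is an isomorphism $U\to\Sigma$, and it maps $U_+$ onto $\Sigma_+$. Since $B_x(f)*Y=B_x(f\cdot Y)$, the space $L$ with the action $*$ is a free $U$-module. As $U$ is a Hopf algebra, the tensor powers $L^{\otimes j}$ with $j\ge1$ are free as well.

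The minimal graded free resolution of the left module $\K$ has terms $U\otimes H_i(L)$. Hence, for every graded right module $M$,
\begin{equation}\label{eq:sub}
\Tor_i^U(M,\K)\ \text{ is a subquotient of }\ M\otimes H_i(L).
\end{equation}

Let $V\subset\Sigma$ be the span of the $p$-th powers of the trees, and let $J$ be the ideal that it generates. Derivations kill $V$, so multiplication by an element of $V$ is $U$-linear. The Koszul complex $\Lambda^\bullet V\otimes\Sigma$ is therefore a resolution of $\Sigma/J$ by free $U$-modules. Its differentials take values in $\Lambda^\bullet V\otimes\Sigma_+$, so
$$\Tor^U_i(\Sigma/J,\K)=\Lambda^iV .$$
This is nonzero for all $i$, because there are infinitely many trees. By \eqref{eq:sub}, $H_i(L)\ne0$ for all $i$.

Let $n$ be the lowest degree of $H_2(L)$. By minimality of the resolution, $H_i(L)$ lies in degrees at least $n$ for all $i\ge2$. Filter the module $N=\Sigma_+/J$ by the submodules spanned by forests with at least $j$ trees. This filtration is finite in each degree. The $j$-th quotient $N_j$ is spanned by the forests with $j$ trees and all multiplicities less than $p$, and $L$ acts on it by derivations. The module $N_1=L$ is free. For $j\ge2$, symmetrization embeds $N_j$ in the free module $L^{\otimes j}$, with a cokernel $M_j$ lying in degrees at least $2$. For $i\ge1$ we have $\Tor_i^U(N_j,\K)=\Tor^U_{i+1}(M_j,\K)$, and by \eqref{eq:sub} this vanishes in degrees at most $n+1$. The same then holds for $\Tor_i^U(N,\K)$.

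The exact sequence $0\to N\to\Sigma/J\to\K\to0$ gives an exact sequence
$$\Tor_2^U(N,\K)\to\Lambda^2V\to H_2(L)\to\Tor^U_1(N,\K).$$
So $H_2(L)\cong\Lambda^2V$ in degrees at most $n+1$, and $n$ is the lowest degree of $\Lambda^2V$. This is $p+2p$ if there is only one tree of degree $1$, and $p+p$ otherwise.
\end{proof}

\begin{rem}
Theorem~\ref{th:notfree} shows that $\calT$ is not a free Lie ring. The identity of species in \cite{Ch10,BL10,D23} also fails in every positive characteristic. Let $\calT[n]$ be the span over $\K$ of the trees labelled bijectively by $1,\dots,n$, and suppose that this species is isomorphic to $\Lie\circ\calG$. Then $\calG[0]=0$ and $\dim\calG[1]=1$, so $\Lie[p]$ is a direct summand of $\calT[p]$. A $p$-cycle fixes no tree, since it moves the root. Hence $\calT[p]$ is a free module over the cyclic group of order $p$, and the dimension of each of its summands is divisible by $p$. This contradicts $\dim\Lie[p]=(p-1)!$.
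\end{rem}

\begin{thebibliography}{99}

\bibitem{BL10} N. Bergeron and M. Livernet, \emph{A combinatorial basis for the free Lie algebra of the labelled rooted trees}, J. Lie Theory \textbf{20} (2010), 3--15.

\bibitem{C18} A. Cesaro, \emph{On PreLie algebras with divided symmetries}, arXiv:1509.05599.

\bibitem{Ch10} F. Chapoton, \emph{Free pre-Lie algebras are free as Lie algebras}, Canad. Math. Bull. \textbf{53} (2010), 425--437.

\bibitem{Ch13} F. Chapoton, \emph{Fine structures inside the PreLie operad}, Proc. Amer. Math. Soc. \textbf{141} (2013), 3723--3737.

\bibitem{CL01} F. Chapoton and M. Livernet, \emph{Pre-Lie algebras and the rooted trees operad}, Internat. Math. Res. Notices (2001), no.~8, 395--408.

\bibitem{CK98} A. Connes and D. Kreimer, \emph{Hopf algebras, renormalization and noncommutative geometry}, Comm. Math. Phys. \textbf{199} (1998), 203--242.

\bibitem{D23} V. Dotsenko, \emph{Fine structures inside the pre-Lie operad revisited}, arXiv:2306.08425.

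\bibitem{DL02} A. Dzhumadil'daev and C. L\"ofwall, \emph{Trees, free right-symmetric algebras, free Novikov algebras and identities}, Homology Homotopy Appl. \textbf{4} (2002), 165--190.

\bibitem{F02} L. Foissy, \emph{Finite-dimensional comodules over the Hopf algebra of rooted trees}, J. Algebra \textbf{255} (2002), 89--120.

\bibitem{G95} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh and J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. \textbf{112} (1995), 218--348.

\bibitem{H04} M. Hazewinkel, \emph{The primitives of the Hopf algebra of noncommutative symmetric functions}, arXiv:math/0410365.

\bibitem{Ho00} M. E. Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000), 49--68.

\bibitem{KS08} K. Kremnizer and M. Szczesny, \emph{Feynman graphs, rooted trees, and Ringel--Hall algebras}, arXiv:0806.1179.

\bibitem{K19} N. J. Kuhn, \emph{Split Hopf algebras, quasi-shuffle algebras, and the cohomology of $\Omega\Sigma X$}, arXiv:1907.04411.

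\bibitem{MM65} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{R03} M. Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003), 349--368.

\bibitem{Reu93} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{S09} M. Szczesny, \emph{Colored trees and noncommutative symmetric functions}, arXiv:0909.3601.

\bibitem{Z08} W. Zhao, \emph{A noncommutative symmetric system over the Grossman--Larson Hopf algebra of labeled rooted trees}, J. Algebraic Combin. \textbf{28} (2008), 235--260.

\end{thebibliography}

\end{document}
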